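\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}

\title[A short proof of a theorem of Amann and Kennard]{A short proof of a theorem of Amann and Kennard on positive curvature and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a closed, simply connected, positively curved manifold of even dimension with $b_4(M)=0$. Amann and Kennard showed that the fixed-point set of an isometric torus action of rank at least $\log_{4/3} n$ is a rational sphere. We give a short proof that uses no periodicity theorem and needs only rank $\log_2 n+5$.
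\end{abstract}

\maketitle

Positive sectional curvature is less restrictive than was long expected. Brendle and Hung \cite{BH} recently announced a positively curved metric on $\s^2\times\s^2$, contrary to a conjecture of Hopf. Metrics with large isometry groups, whose study was proposed by Grove, are far more rigid. For torus actions, the basic classification results are due to Grove--Searle \cite{GS} and Wilking \cite{Wilking}, and they require a rank that is linear in the dimension.

Amann and Kennard \cite[Theorem A]{AK17} computed the Euler characteristic and the signature under a logarithmic bound on the rank, provided that the fourth Betti number vanishes. The purpose of this article is to give a simpler proof of their theorem. The proof yields the following stronger form.

\begin{main}\label{thm:A}
Let $M^n$ be a closed, simply connected, positively curved Riemannian manifold of even dimension with $b_4(M)=0$. Suppose that a torus $T$ of rank $r$ acts effectively and isometrically, where $r\geq\log_{4/3}n$ or, more generally, $r\geq \log_2 n+5$. Then:
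\begin{enumerate}
\item $\chi(M)=2$.
\item The signature $\sigma(M)$ is zero.
\item $M^T$ is a rational sphere of even dimension, possibly zero.
\item For every $g\in T$, the set $M^g$ is nonempty, and it is connected unless it consists of exactly two points.
\end{enumerate}
\end{main}

The last conclusion includes a necessary correction. The arXiv version of \cite{AK17} asserts that $M^g$ has at most two components, and that it has two only if $g$ is an involution. The second assertion fails for the standard action of $T^{11}$ on the round $\s^{22}$, where a generic element fixes just the two poles. Conclusion (4) shows that a pair of isolated points is the only exception, and that otherwise not even an involution has two fixed components.

The applications in \cite{AK17} can be derived from Theorem \ref{thm:A} as they are there. For example, if $N$ is simply connected and $b_2(N)=b_4(N)=0$, then $b_4(N\times N)=0$, while $\chi(N\times N)$ is a square and so differs from $2$. This gives the following.

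\begin{maincor}
If $N^d$ is closed and simply connected with $b_2(N)=b_4(N)=0$, then every positively curved metric on $N\times N$ has symmetry rank less than $\log_2(2d)+5$.
\end{maincor}

The original proof of Theorem \ref{thm:A} is an induction on the dimension, anchored in dimensions up to $20$ by \cite{GS}. The Griesmer bound supplies about $\log_2 n$ independent involutions. From these one obtains either a submanifold of about three quarters of the dimension or less, or four-periodic cohomology. The second alternative rests on Kennard's periodicity theorem \cite{Kennard}, and hence on Steenrod operations. Isolated and non-isolated fixed points are then treated separately.

We replace all of this by one minimal choice. After passing to a subtorus with a fixed component of dimension at least eight, we take a smallest simply connected fixed component of a subgroup that contains two given fixed points and has $b_4=0$. An averaging argument shows that it is fixed by a group of dimension at least three, and this forces it to be a rational sphere. Conclusions (1)--(3) follow at once.

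The last implication is Proposition \ref{pro:sphere}, and it is not new. Kennard, Wiemeler, and Wilking \cite{KWW} determined the rational cohomology of the fixed components of a $T^5$--action by splitting the isotropy representation. The rank was lowered to four by Nienhaus \cite{Nienhaus} and to three by Nienhaus and Wulle \cite{NW}. Except that it allows disconnected groups, our proposition is a special case of \cite[Theorem B]{NW}. Its proof uses their combination of the Sylvester--Gallai theorem, the first Pontryagin class, and localization. We give the proof in full. It is shorter here because the Pontryagin class vanishes, so their analysis of zero divisors and periodicity is not needed. These results describe one component at a time and do not count the components, which is the point of Theorem \ref{thm:A}.

Two further ideas are borrowed. Finding involutions with large fixed-point sets by coding theory is due to Wilking \cite{Wilking}, and our averaging is the usual proof of the Plotkin bound. Doing this at two fixed points at once and then applying Frankel's theorem is due to Amann and Kennard \cite{AK14,AK17}, who credit a suggestion of Wilking. What is new here is the reduction in Section \ref{sec:proof}, together with the improved bound and the form of Conclusion (4).

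\bigskip\section{Preliminaries}\label{sec:prelim}\bigskip

Cohomology has rational coefficients. A rational sphere is a closed manifold with the cohomology of the sphere of the same dimension, so in dimension zero it is a pair of points. Components of fixed-point sets of isometries are closed and totally geodesic. We use three theorems about a closed, connected, positively curved manifold $M^n$.

\begin{itemize}
\item (Berger \cite{Berger}) If $n$ is even, every isometric torus action on $M$ has a fixed point.
\item (Frankel \cite{Frankel}) Two closed, totally geodesic submanifolds intersect if their dimensions add up to at least $n$.
\item (Connectedness lemma \cite[Theorem 2.1]{Wilking}) The inclusion of a closed, totally geodesic submanifold of codimension $k$ is $(n-2k+1)$--connected. If $N_1$ and $N_2$ are two such submanifolds, with codimensions $k_1\leq k_2$ and $k_1+k_2\leq n$, then $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$--connected.
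\end{itemize}

The remaining tools are classical and do not involve curvature.

\begin{itemize}
\item (\cite[Chapter III]{Bredon}, \cite[p.~72]{HBJ}) Let a torus $T$ act smoothly on a closed, oriented manifold $X$. Then $\chi(X)=\chi(X^T)$, and $\sigma(X)=\sigma(X^T)$ for suitable orientations of the components. If $X$ is an even-dimensional rational sphere, so is $X^T$.
\item (Localization \cite{AB}) Let a circle $S$ act smoothly on a closed, oriented manifold $X$, with connected fixed-point set $F$ of codimension $k$. Write $H_S^*(F)=H^*(F)[t]$ with $\deg t=2$. Then $\int_X c=\int_F (c|_F)/e$ for all $c\in H^*_S(X)$. Here $e$ is the equivariant Euler class of the normal bundle, which equals $\lambda t^{k/2}$ modulo $H^{>0}(F)[t]$ for some $\lambda\neq 0$.
\item (Conner--Floyd \cite[\S 25]{CF}) A smooth involution of a closed manifold of positive dimension cannot have exactly one fixed point.
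\item (Sylvester--Gallai, see \cite{AZ}) If a finite set of nonzero real vectors spans a space of dimension at least three, then it contains linearly independent $v_1$ and $v_2$ such that each of its members in the span of $v_1$ and $v_2$ is a multiple of $v_1$ or of $v_2$.
\end{itemize}

The proof of Theorem \ref{thm:A} rests on two statements. The first recognizes rational spheres.

\begin{proposition}[cf.~\cite{NW}]\label{pro:sphere}
Let a compact abelian Lie group $H$ of dimension at least three act effectively and isometrically on a closed, connected, positively curved manifold $M$. If a component $F$ of $M^H$ is simply connected, has dimension $f\geq 4$, and satisfies $b_4(F)=0$, then $F$ is a rational sphere.
\end{proposition}

\begin{proof}
First we write $F$ as a transverse intersection. Fix $x\in F$, and call the characters of $H$ that occur in $T_xM\otimes\C$ weights. The representation is faithful, so the differentials of the weights span the dual of the Lie algebra of $H$. Apply the Sylvester--Gallai theorem to the nonzero differentials, and let $\alpha_1$ and $\alpha_2$ be the resulting weights. They define a surjection $(\alpha_1,\alpha_2)\colon H\to S_1\times S_2$ onto a product of two circles. Let $P$ be the component through $x$ of the fixed-point set of its kernel.

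The torus $S_1\times S_2$ acts on $P$, and $F$ is a fixed component. Each weight of $T_xP$ has the form $\alpha_1^a\alpha_2^b$, and $ab=0$ by the choice of $\alpha_1$ and $\alpha_2$. Hence
\[T_xP=T_xF\oplus E_1\oplus E_2,\]
where $E_i\neq0$, and $S_i$ fixes no nonzero vector of $E_i$ but acts trivially on the other two summands. Set $k_i=\dim E_i$ and choose the labels so that $k_1\leq k_2$. The component $N_i$ of $P^{S_i}$ through $x$ has codimension $k_i$ in $P$, and $F$ is a component of $N_1\cap N_2$. By the connectedness lemma, $N_1\cap N_2\to N_2$ is $f$--connected. Thus $N_1\cap N_2=F$, and $N_2$ is simply connected. Put $S=S_1$. The inclusion of Borel constructions is again $f$--connected, so
\begin{equation}\label{eq:res}
H^i_S(N_2)\to H^i_S(F)\quad\text{is bijective for $i<f$ and injective for $i=f$.}
\end{equation}

Second, we show that $N_2^S=F$. Let $\nu$ be the normal bundle of $N_2$ in $P$. Since $\nu_x=E_2$ and $F$ is connected, $S$ acts trivially on $\nu|_F$. The equivariant Pontryagin class $p_1^S(\nu)$ therefore restricts on $F$ to the ordinary class $p_1(\nu|_F)\in H^4(F)=0$. By \eqref{eq:res}, $p_1^S(\nu)=0$. On the other hand, its restriction to a point $q\in N_2^S$ is $(\sum w_j^2)\,t^2$, where the integers $w_j$ are the rotation numbers of $S$ on $\nu_q$. So $S$ acts trivially on $\nu_q$, and the component of $P^S$ through $q$ has dimension at least $k_2\geq k_1$. By Frankel's theorem in $P$, this component meets $N_1$ and hence equals $N_1$. Thus $q\in N_1\cap N_2=F$.

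Finally, let $a\in H^i(F)$ and $b\in H^{f-i}(F)$ with $0<i<f$. By \eqref{eq:res}, these classes extend to $\tilde a,\tilde b\in H^*_S(N_2)$. The product $\tilde a\tilde b$ has degree $f<\dim N_2$, so its integral vanishes. Since $ab$ has top degree on $F$, localization gives
\[0=\int_{N_2}\tilde a\tilde b=\frac{1}{\lambda t^{k_1/2}}\int_F ab.\]
By Poincar\'e duality, $H^i(F)=0$.
\end{proof}

The second statement produces a large submanifold through two given points.

\begin{lemma}\label{lem:average}
Let a torus $L$ of rank $s$ act effectively and isometrically on a closed, connected, positively curved manifold $F$ of even dimension $m$, where $2^s\geq m/2$. Let $x,y\in F^L$, and assume that the component of $F^L$ through $x$ has dimension at least eight. Then some involution in $L$ has a fixed component that contains $x$ and $y$ and whose codimension $k$ satisfies $0<k\leq m/2-2$.
\end{lemma}

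\begin{proof}
Split $T_xF\oplus T_yF$ into $m$ invariant planes, at least four of which are fixed by $L$. For $\iota\in\Z_2^s\subseteq L$, let $w(\iota)$ be the number of planes on which $\iota$ acts as $-1$. Each plane is counted by half of the elements or by none, so
\[\sum_{\iota\neq 1} w(\iota)\leq 2^s\left(\frac m2-2\right)<(2^s-1)\left(\frac m2-1\right).\]
The second inequality is equivalent to $2^s>m/2-1$. Hence $w(\iota)\leq m/2-2$ for some $\iota\neq1$. The codimensions of $F^\iota$ at $x$ and at $y$ add up to $2w(\iota)<m$, so the two components coincide by Frankel's theorem. Their codimension is then $w(\iota)$, which is positive because the action is effective.
\end{proof}

\bigskip\section{Proof of Theorem A}\label{sec:proof}\bigskip

Let $M^n$ and $T$ be as in Theorem \ref{thm:A}. By Berger's theorem there is a point $x\in M^T$. The representation of $T$ on $T_xM$ is faithful, so $2r\leq n$.

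We first check that the bound $r\geq \log_{4/3}n$ implies the other one. It gives $r\geq1$ and $2r\leq(4/3)^r$. The latter inequality fails for $1\leq r\leq 8$, so $r\geq 9$ and $(3/2)^r>2^5$. Thus $n\leq(4/3)^r<2^{r-5}$. From now on we assume only that $n\leq 2^{r-5}$.

The main step concerns a subtorus of $T$.

\begin{theorem}\label{thm:subtorus}
There is a subtorus $K\subseteq T$ of codimension four such that $M^K$ is a rational sphere of even dimension at least eight.
\end{theorem}

\begin{proof}
Choose four linearly independent weights of $T$ at $x$, and let $K$ be the identity component of their common kernel. The component $C$ of $M^K$ through $x$ has even dimension at least eight.

Let $y\in M^K$ be arbitrary. Consider the submanifolds $F\subseteq M$ such that
\begin{itemize}
\item $F$ is a component of $M^H$ for some closed subgroup $H\subseteq K$,
\item $F$ contains $x$ and $y$, and
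\item $F$ is simply connected and $b_4(F)=0$.
\end{itemize}
One of them is $M$ itself. Choose one of minimal dimension $m$. We may take $H$ to be the full kernel of the $K$--action on $F$. Note that $F\supseteq C$, so $m\geq8$. Also $m$ is even, since the normal space of $F$ at $x$ is a representation of $T$ without nonzero fixed vectors.

Suppose that $\dim H\leq 2$. Then the torus $K/H$ acts effectively on $F$ and has rank $s\geq r-6$, so $2^s\geq n/2\geq m/2$. Lemma \ref{lem:average} gives an involution $\iota\in K/H$ and a component $F'\subsetneq F$ of $F^\iota$ that contains $x$ and $y$ and has codimension at most $m/2-2$. By the connectedness lemma, $F'\to F$ is $5$--connected, so $F'$ is simply connected and $b_4(F')=0$. Moreover, $F'$ is a fixed component in $M$ of the preimage of $\{1,\iota\}$ in $K$. This contradicts the minimality of $F$.

Hence $\dim H\geq3$, and $F$ is a rational sphere by Proposition \ref{pro:sphere}. So is $F^K$. Since $F^K$ has the positive-dimensional component $C$, it equals $C$. Therefore $C$ is a rational sphere and contains $y$. As $y$ was arbitrary, $M^K=C$.
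\end{proof}

\begin{proof}[Proof of Conclusions (1)--(3)]
By Theorem \ref{thm:subtorus}, $\chi(M)=\chi(M^K)=2$ and $\sigma(M)=\sigma(M^K)=0$. The set $M^T$ is the fixed-point set of $T$ on the even-dimensional rational sphere $M^K$, so it is an even-dimensional rational sphere as well.
\end{proof}

Conclusion (4) requires one more lemma. It also follows from the orientability of fixed components proved in \cite[Section 1]{KWW} using Alexandrov geometry, but there is an elementary argument.

\begin{lemma}\label{lem:onepoint}
Let $g\in T$, and let $X$ be a component of $M^g$. Then $X^T$ is nonempty, and if $X^T$ is a single point, then so is $X$.
\end{lemma}

\begin{proof}
Since $g$ preserves the orientation of $M$, the component $X$ has even codimension and hence even dimension. It is $T$--invariant, so $X^T\neq\emptyset$ by Berger's theorem.

Suppose that the second claim fails, and choose a counterexample $(g,X)$ with $\dim X$ minimal. Then $T$ acts nontrivially on $X$. The elements $h\in T$ with $h^{2^j}=g$ for some $j\geq0$ are dense in $T$, so one of them acts nontrivially on $X$. Choose it with $j$ minimal. Then $j\geq1$ and $h^2$ acts trivially on $X$, so $h$ restricts to a nontrivial involution of $X$.

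Since $M^h\subseteq M^g$, the set $X^h$ is a union of components of $M^h$. Each of them contains a fixed point of $T$, and $X$ contains only one such point. Thus $X^h$ is a single component of $M^h$ with exactly one fixed point of $T$, and $\dim X^h<\dim X$. By minimality, $X^h$ is a point. This contradicts the theorem of Conner and Floyd.
\end{proof}

\begin{proof}[Proof of Conclusion (4)]
The set $M^g$ contains $M^T\neq\emptyset$, and each of its components meets $M^T$ by Lemma \ref{lem:onepoint}. If $M^g$ is disconnected, then so is $M^T$, which therefore consists of two points by Conclusion (3). In this case $M^g$ has two components, each containing exactly one of these points. By Lemma \ref{lem:onepoint}, $M^g=M^T$.
\end{proof}

\begin{thebibliography}{KWW21}

\bibitem[AZ18]{AZ} M. Aigner and G. M. Ziegler, \emph{Proofs from THE BOOK}, 6th ed., Springer, 2018.

\bibitem[AK14]{AK14} M. Amann and L. Kennard, \emph{Topological properties of positively curved manifolds with symmetry}, Geom. Funct. Anal. 24 (2014), 1377--1405.

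\bibitem[AK17]{AK17} M. Amann and L. Kennard, \emph{On a generalized conjecture of Hopf with symmetry}, Compos. Math. 153 (2017), 313--322. Statements are quoted from arXiv:1402.7255.

\bibitem[AB84]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[Ber66]{Berger} M. Berger, \emph{Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris S\'er. A--B 263 (1966), A76--A78.

\bibitem[Bre72]{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BH26]{BH} S. Brendle and P. K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem[CF64]{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[Fra61]{Frankel} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. 11 (1961), 165--174.

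\bibitem[GS94]{GS} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra 91 (1994), 137--142.

\bibitem[HBJ92]{HBJ} F. Hirzebruch, T. Berger, and R. Jung, \emph{Manifolds and modular forms}, Vieweg, 1992.

\bibitem[Ken13]{Kennard} L. Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. 17 (2013), 563--593.

\bibitem[KWW21]{KWW} L. Kennard, M. Wiemeler, and B. Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

\bibitem[Nie22]{Nienhaus} J. Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem[NW26]{NW} J. Nienhaus and D. Wulle, \emph{The Hopf conjecture with $T^3$-symmetry}, arXiv:2610.22173.

\bibitem[Wil03]{Wilking} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

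\end{thebibliography}

\end{document}
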